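\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{introA}{Theorem \ref{main}}
\newtheorem*{introB}{Theorem \ref{ltg}}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\QS}{QS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\crs}{cr}
\newcommand{\Mob}{\mbox{\rm M\"ob}(\mathbb S)}
\newcommand{\Sc}{\mathbb S}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\dWP}{d_{WP}^p}
\newcommand{\hk}{\widehat k_p}

\begin{document}

\title[A local-to-global principle for circle diffeomorphisms]{A local-to-global principle for groups of circle diffeomorphisms and integrable Teichm\"uller spaces}
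\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30F60, Secondary 37E10, 37C85}
\keywords{circle diffeomorphism, M\"obius group, symmetric homeomorphism, integrable Teichm\"uller space, Weil--Petersson metric, Dini condition}

\begin{abstract}
For every $\alpha\in(0,1)$ and every $p\ge2$ with $p\alpha>1$, we show that a non-abelian group of $C^{1+\alpha}$ circle diffeomorphisms is $C^{1+\alpha}$-conjugate to a M\"obius group if and only if it has a bounded orbit in the $p$-integrable Teichm\"uller space. It suffices that each cyclic subgroup have a bounded orbit, and for groups with no invariant probability measure it suffices that these orbits grow like $o(n^{1/p})$. The main step is that a group is conjugate to a M\"obius group as soon as its elements are individually so. The exponent $1/p$ is sharp, and the Dini condition on the derivative is the exact regularity threshold for this principle.
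\end{abstract}

\maketitle

\section{Introduction and the statement of theorems}

This paper is concerned with deciding when a group of circle diffeomorphisms becomes a M\"obius group after a smooth change of coordinate. For $\alpha\in(0,1)$, let $\Diff_+^{1+\alpha}(\Sc)$ be the group of orientation-preserving diffeomorphisms of the unit circle $\Sc$ with $\alpha$-H\"older derivative. Given a subgroup $G$, we look for $f\in\Diff_+^{1+\alpha}(\Sc)$ that conjugates $G$ into the M\"obius group $\Mob$.

Matsuzaki \cite{M1} treated this as a fixed point problem. For $p\ge2$, let $\Sym^p$ be the group of boundary values of those quasiconformal self-maps of the disk $\D$ whose complex dilatation is $p$-integrable for the hyperbolic area $\rho^2dxdy$. It contains $\Diff_+^{1+\alpha}(\Sc)$ if $p\alpha>1$. It acts isometrically on the integrable Teichm\"uller space $T^p=\Mob\backslash\Sym^p$ with the $p$-Weil--Petersson distance $\dWP$, and a subgroup $G$ fixes $[f]$ exactly when $fGf^{-1}\subset\Mob$. We write $o=[\id]$. The size of $g\in\Sym^p$ is also measured by
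$$
k_p(g)=\inf_\mu\left(\int_\D\Big(\frac{|\mu|^2}{1-|\mu|^2}\Big)^{p/2}\rho^2\,dxdy\right)^{1/p},
$$
where $\mu$ runs over the complex dilatations of the quasiconformal extensions of $g$.

For $\alpha>1/2$, it is proved in \cite[Theorem 5.3]{M1} that a non-abelian $G\subset\Diff_+^{1+\alpha}(\Sc)$ is conjugate into $\Mob$ within this class if and only if it has a bounded orbit in $T^2$. The proof depends on the negative curvature of $T^2$ \cite{TT}. For $\alpha\le1/2$, the conjugacy is obtained only when $k_p$ is uniformly small on $G$ \cite[Theorem 5.5]{M1}, and the removal of this restriction is left there as an expectation. Our main result covers all exponents. It also shows that no uniformity over the group is needed.

\begin{introA}[conjugation]
Let $\alpha\in(0,1)$ and $p\ge2$ satisfy $p\alpha>1$. For a non-abelian subgroup $G\subset\Diff_+^{1+\alpha}(\Sc)$, the following are equivalent:
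\begin{enumerate}
\item $fGf^{-1}\subset\Mob$ for some $f\in\Diff_+^{1+\alpha}(\Sc)$;
\item $G$ has a bounded orbit in $(T^p,\dWP)$;
\item $k_p$ is bounded on $G$;
\item each cyclic subgroup of $G$ has a bounded orbit in $(T^p,\dWP)$;
\item $k_p$ is bounded on each cyclic subgroup of $G$.
\end{enumerate}
If $G$ preserves no probability measure on $\Sc$, they are also equivalent to
\begin{enumerate}
\item[(6)] $\liminf_{n\to\infty}n^{-1/p}\,\dWP(o,[g^n])=0$ for each $g\in G$.
\end{enumerate}
The map $f$ in $(1)$ is unique up to post-composition with $\Mob$.
\end{introA}

The passage from single elements to the whole group is provided by the next theorem. Here $\Diff_+^D(\Sc)$ is the group of diffeomorphisms with Dini continuous derivative, which contains $\Diff_+^r(\Sc)$ for all $r>1$, and $\Sym$ is the group of symmetric homeomorphisms.

\begin{introB}[local-to-global]
Let $G\subset\Diff_+^D(\Sc)$ be a subgroup that is not an infinite torsion group. If each element of $G$ is conjugate to a M\"obius transformation by a symmetric homeomorphism, then $fGf^{-1}\subset\Mob$ for some $f\in\Sym$. If $G$ is non-abelian, then $f$ is a $C^1$ diffeomorphism, and it is of class $C^r$ whenever $G\subset\Diff_+^r(\Sc)$, $1<r\le\infty$.
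\end{introB}

In particular, a finitely generated subgroup of $\Diff^r_+(\Sc)$, $r>1$, is $C^r$-conjugate into $\Mob$ if and only if each of its elements is (Corollary \ref{fg}). The topological analogue is false by examples of Kova\v cevi\'c \cite{K}; see also \cite{BCT}.

Two further results enter Theorem \ref{main}. First, every subgroup of $\Sym^p$ with a bounded orbit has a fixed point in $T^p$ (Theorem \ref{fixed}). This is the fixed point property expected in \cite[Section 7]{M1}, for the groups that occur in the conjugation problem. We do not decide whether $T^p$ is uniformly convex, and we do not consider isometries that are not induced by $\Sym^p$. Second, a group that has an element with a hyperbolic fixed point is either conjugate into $\Mob$ or contains an element whose orbit grows at least like $n^{1/p}$ (Theorem \ref{gap}).

These results are sharp (Section \ref{examples}). There is a free group of $C^\infty$ diffeomorphisms, not conjugate into $\Mob$ by any symmetric homeomorphism, in which every orbit in (6) is $O(n^{1/p})$. For every modulus of continuity $\omega$ that is not Dini, Theorem \ref{ltg} fails in $\Diff_+^{1+\omega}(\Sc)$. The hypotheses that exclude abelian groups and infinite torsion groups cannot be dropped either.

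We mention the closest earlier work. For a group already known to be a symmetric conjugate of a M\"obius group, the smoothness of the conjugacy is Matsuzaki's rigidity theorem (\cite[Theorem 4.1]{M1}, and \cite[Section 7]{M2} for all $r>1$). The new point in Theorem \ref{ltg} is the existence of a common conjugacy. Navas \cite{N} obtained smooth conjugacies from a uniform $L^1$ bound on the Liouville cocycle. Building projective structures from contracting dynamics is an idea used by Ghys \cite{Gh1}, and comparing the linearizations at two fixed points is the idea behind the Mather invariant. For a single interval diffeomorphism, Eynard-Bontemps and Navas related this invariant to the linear growth of distortion \cite{EN1}, and characterized the vanishing of the Liouville drift in class higher than $C^2$ \cite[Theorem C]{EN2}. The one-element step in the proof of Theorem \ref{gap} is of the same kind.

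Section \ref{prelim} collects background. Sections \ref{single} and \ref{global} prove Theorem \ref{ltg}. In Section \ref{conj} we deduce Theorem \ref{main} from Theorems \ref{fixed} and \ref{gap}, which are proved in Sections \ref{estimates} and \ref{proofs}.

\section{Integrable Teichm\"uller spaces and cross ratios}\label{prelim}

In this section, we fix notation and state the known results that we use. All homeomorphisms preserve orientation, and $p\ge2$ throughout.

Let $\rho(z)=2/(1-|z|^2)$, and let $\rho_\Omega$ be the hyperbolic density of a domain $\Omega$. The group $\QS$ consists of the boundary values of quasiconformal self-maps of $\D$. Its subgroups $\Sym$ and $\Sym^p$ are defined by the existence of an extension whose complex dilatation $\mu$ tends to $0$ at $\Sc$, respectively satisfies $\|\mu\|_p^p=\int_\D|\mu|^p\rho^2<\infty$. Every $C^1$ diffeomorphism belongs to $\Sym$. The group $\QS$ acts on $T=\Mob\backslash\QS$ by $g^*[f]=[fg]$.

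Let $\D^*$ be the exterior disk. If $\mu$ is the dilatation of an extension of $f$, let $f_\mu$ be a quasiconformal map of the sphere with dilatation $\mu$ on $\D$ and $0$ on $\D^*$. The Bers embedding $\beta([f])=S_{f_\mu|_{\D^*}}$ is injective on $T$, and $\beta([f\gamma])=\gamma^*\beta([f])$ for $\gamma\in\Mob$. For a holomorphic quadratic differential $\varphi$ on $\D^*$, put
$$
\|\varphi\|_\infty=\sup\rho_{\D^*}^{-2}|\varphi|,\qquad \|\varphi\|_p^p=\int_{\D^*}|\varphi|^p\rho_{\D^*}^{2-2p},
$$
and let $A^p$ be the space where $\|\varphi\|_p<\infty$. The distance $\dWP$ is the length distance of the $\Sym^p$-invariant Finsler metric on $T^p$ given at $o$ by the norm of $A^p$.

\begin{proposition}\label{known}
\begin{enumerate}
\item[(a)] {\rm(\cite{Cui}, \cite{Guo}; see \cite[Section 5]{M1})} If $\varphi\in A^p$, then $\rho_{\D^*}^{-2}|\varphi|$ tends to $0$ at $\Sc$. Moreover $\beta(T^p)=\beta(T)\cap A^p$ and $\Sym^p\subset\Sym$. If $p\alpha>1$, then $\Diff_+^{1+\alpha}(\Sc)\subset\Sym^p$.
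\item[(b)] {\rm(\cite{DE}, \cite{Cui}, \cite{Ta})} The barycentric extension of $f\in\Sym^p$ is quasiconformal, is bi-Lipschitz in the hyperbolic metric, and has $p$-integrable dilatation.
\item[(c)] {\rm(\cite{Sh}, \cite{TS})} A map $f\in\QS$ lies in $\Sym^p$ if and only if it is absolutely continuous and $\iint_{\Sc\times\Sc}|\log f'(x)-\log f'(y)|^p|x-y|^{-2}<\infty$.
\item[(d)] {\rm(\cite[Corollary 8.2]{M1})} There is $\delta>0$ such that $\dWP(o,\tau)<\delta$ implies $\|\beta(\tau)\|_\infty<1/4$ and $\|\beta(\tau)\|_p\le64\,\dWP(o,\tau)$.
\item[(e)] {\rm(\cite[Theorem 5.4]{M1})} If $g$ has an extension with $\|\mu\|_\infty\le k<1$ and $\|\mu\|_p<\infty$, then $\dWP(o,[g])\le C(k,p)\|\mu\|_p$.
\end{enumerate}
\end{proposition}

\begin{theorem}[Markovic \cite{Mar}]\label{markovic}
If all elements of a group $G\subset\QS$ have $K$-quasiconformal extensions for one $K$, then $G=h\Gamma h^{-1}$ with $h\in\QS$ and $\Gamma\subset\Mob$.
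\end{theorem}

A fixed point $\xi$ of a diffeomorphism $g$ is \emph{hyperbolic} if $g'(\xi)\ne1$.

\begin{theorem}[Deroin--Kleptsyn--Navas {\cite[Th\'eor\`eme D]{DKN}}]\label{dkn}
A subgroup of $\Diff^1_+(\Sc)$ that preserves no probability measure contains an element with a hyperbolic fixed point.
\end{theorem}

This is stated in \cite{DKN} for countable groups. The general case follows because, by compactness, some finitely generated subgroup already preserves no probability measure. We also use H\"older's theorem: a group acting freely on the line or the circle is abelian \cite{Gh2}.

A \emph{modulus of continuity} is a continuous increasing concave function $\omega$ with $\omega(0)=0$. The group $\Diff_+^{1+\omega}(\Sc)$ is defined by $|g'(x)-g'(y)|\le C\omega(|x-y|)$. We call $\omega$ \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$. Equivalently, $\sum_{j\ge0}\omega(t\theta^j)<\infty$ for $t>0$ and $0<\theta<1$, and this sum then tends to $0$ with $t$. The group $\Diff_+^D(\Sc)$ is the union of the groups $\Diff_+^{1+\omega}(\Sc)$ over all Dini moduli.

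A \emph{quadruple} is a positively ordered set $Q=(x_1,x_2,x_3,x_4)$ of distinct points of $\Sc$, or of $\widehat\R=\R\cup\{\infty\}$, which we identify with $\Sc$ by a M\"obius map. Its cross ratio is
$$
\crs(Q)=\frac{|x_1-x_2|\,|x_3-x_4|}{|x_2-x_3|\,|x_4-x_1|}.
$$
A map that preserves cyclic order and cross ratios is the restriction of a M\"obius transformation. Let $m(Q)$ be the logarithm of the conformal modulus of the quadrilateral $\D$ with vertices $Q$. Then $m(Q)$ is obtained from $\crs(Q)$ by a fixed homeomorphism $(0,\infty)\to\R$.

Map this quadrilateral conformally onto a rectangle of area $1$, and let $q_Q$ be the square of the derivative. By the Schwarz--Christoffel formula, $q_Q(z)=c_Q/\prod_\nu(z-x_\nu)$. The probability measure $|q_Q|\,dxdy$ is carried to $|q_{\gamma Q}|\,dxdy$ by $\gamma\in\Mob$. If $H$ is a quasiconformal extension of $h$ with pointwise dilatation $K_H=(1+|\mu_H|)/(1-|\mu_H|)$, Gr\"otzsch's length--area inequality \cite[Chapter I]{Ah}, applied to both pairs of sides, gives
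\begin{equation}\label{grotzsch}
e^{|m(hQ)-m(Q)|}\le\int_\D K_H\,|q_Q|\,dxdy.
\end{equation}

The uniqueness in the following lemma is essentially \cite[Theorem 2.2]{M1}.

\begin{lemma}\label{unique}
Let $f\in\Sym$ conjugate $g$ to a M\"obius transformation $\gamma=fgf^{-1}$ of infinite order. Then $f$ is unique up to post-composition with $\Mob$. If $\gamma$ is not elliptic, then $\crs(g^nQ)\to\crs(fQ)$ as $n\to\pm\infty$, for every quadruple $Q$.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ is not elliptic. Let $H$ be an extension of $f^{-1}$ with $K_H\to1$ at $\Sc$. As $g^nQ=f^{-1}\gamma^nfQ$, inequality \eqref{grotzsch} and dominated convergence give
$$
e^{|m(g^nQ)-m(fQ)|}\le\int_\D(K_H\circ\gamma^n)\,|q_{fQ}|\longrightarrow1.
$$
Thus $g$ determines $\crs(fQ)$ for all $Q$, and uniqueness follows. In the elliptic case, two conjugacies may be normalized to send $g$ to the same irrational rotation. They then differ by a homeomorphism commuting with this rotation, which is itself a rotation.
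\end{proof}

\section{Diffeomorphisms with a hyperbolic fixed point}\label{single}

In this section, we give a criterion for one diffeomorphism to be conjugate to a hyperbolic M\"obius transformation. We begin with the classical linearization of Koenigs and Sternberg \cite{St}, in the form we need.

\begin{lemma}\label{linear}
Let $g\in\Diff_+^D(\Sc)$ fix $\xi$ with $\lambda=g'(\xi)<1$, and let $W$ be the open arc of points attracted to $\xi$. There is a $C^1$ diffeomorphism $L:W\to\R$ with $L\circ g=\lambda L$. It is of class $C^r$ if $g$ is, $1<r\le\infty$. For every quadruple $Q\subset W$, we have $\crs(g^nQ)\to\crs(LQ)$ as $n\to+\infty$.
\end{lemma}

\begin{proof}
Put $\phi=\log g'-\log\lambda$. Orbits converge to $\xi$ exponentially and locally uniformly in $W$, so $\sum_{k\ge0}\phi\circ g^k$ converges locally uniformly by the Dini condition. Define $L$ by $L(\xi)=0$ and $\log L'=\sum_k\phi\circ g^k$. Then $L\circ g=\lambda L$, and hence $L(W)=\R$.

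Suppose that $g$ is $C^r$ and $L$ is $C^s$ with $s\ge1$, and put $t=\min\{s,r-1\}$. The function $\psi=\phi\circ L^{-1}$ is $C^t$ and $\psi(0)=0$. On a compact interval, the $C^t$ norm of $y\mapsto\psi(\lambda^ky)$ is $O(\lambda^{k\min\{t,1\}})$. Hence $\log L'=\sum_k\psi(\lambda^kL)$ is $C^t$, and $L$ is $C^{t+1}$. By induction, $L$ is $C^r$. The last assertion holds because $g^nQ=L^{-1}(\lambda^nLQ)$ and $L^{-1}$ is $C^1$ at $0$.
\end{proof}

\begin{definition}
A diffeomorphism $g$ is \emph{projective} if $fgf^{-1}$ is a hyperbolic M\"obius transformation for some $f\in\Diff^1_+(\Sc)$. In this case we put $\crs_g(Q)=\crs(fQ)$.
\end{definition}

By Lemma \ref{unique}, this does not depend on $f$, and for $c\in\Diff_+^1(\Sc)$ we have
\begin{equation}\label{natural}
\crs_g(Q)=\lim_{n\to\pm\infty}\crs(g^nQ),\quad \crs_{g^{-1}}=\crs_g,\quad \crs_{cgc^{-1}}(cQ)=\crs_g(Q).
\end{equation}

\begin{proposition}\label{criterion}
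In the setting of Lemma \ref{linear}, suppose that for every quadruple $Q\subset W\setminus\{\xi\}$, some subsequence of $\{\crs(g^{-k}Q)\}_{k\ge1}$ converges to $\crs(LQ)$. Then $g$ is projective. The conjugacy is of class $C^r$ if $g$ is, $1<r\le\infty$.
\end{proposition}

\begin{proof}
Under $g^{-k}$, the points on each side of $\xi$ in $W$ converge to the corresponding end point of $W$. If these end points were distinct, a quadruple with $x_1,x_2$ on one side and $x_3,x_4$ on the other would satisfy $\crs(g^{-k}Q)\to0$, contrary to the assumption. Hence $W=\Sc\setminus\{\eta\}$, where $\eta$ is a repelling fixed point.

Suppose that $g'(\eta)=1$, and take $Q=(x,gx,g^2x,g^3x)$ on the side of $\xi$ where this order is positive. The three consecutive gaps of $g^{-k}Q$ tend to $0$ and their ratios tend to $1$. So $\crs(g^{-k}Q)\to1/3$, whereas $\crs(LQ)=\lambda/(1+\lambda+\lambda^2)<1/3$. Therefore $g'(\eta)>1$.

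Apply Lemma \ref{linear} to $g^{-1}$ at $\eta$, and let $L_*:\Sc\setminus\{\xi\}\to\R$ be the linearization. Since $\crs(g^{-k}Q)\to\crs(L_*Q)$, we have $\crs(L_*Q)=\crs(LQ)$ for every $Q\subset\Sc\setminus\{\xi,\eta\}$. Thus $L=M\circ L_*$ on this set, for a M\"obius transformation $M$ of $\widehat\R$. The maps $L$ and $M\circ L_*$ together define a diffeomorphism $\Sc\to\widehat\R$ of the stated regularity, which conjugates $g$ to $y\mapsto\lambda y$.
\end{proof}

This recovers the rigidity theorem of \cite{M1}, \cite{M2} for one element, now in the Dini class.

\begin{corollary}\label{rigid}
Let $g\in\Diff_+^D(\Sc)$ have a hyperbolic fixed point, and let $fgf^{-1}\in\Mob$ with $f\in\Sym$. Then $g$ is projective and $f$ is a $C^1$ diffeomorphism. It is of class $C^r$ if $g$ is, $1<r\le\infty$.
\end{corollary}

\begin{proof}
Replacing $g$ by $g^{-1}$ if necessary, we may assume that the fixed point is attracting. By Lemma \ref{unique}, $\crs(g^nQ)$ has the same limit as $n\to+\infty$ and as $n\to-\infty$. So Proposition \ref{criterion} applies, and $f$ differs from the conjugacy found there by a M\"obius transformation.
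\end{proof}

\section{The local-to-global theorem}\label{global}

In this section, we show that the conjugacies of the individual elements of a group are forced to agree.

\begin{theorem}[local-to-global]\label{ltg}
Let $G\subset\Diff_+^D(\Sc)$ be a subgroup that is not an infinite torsion group. If each element of $G$ is conjugate to a M\"obius transformation by a symmetric homeomorphism, then $fGf^{-1}\subset\Mob$ for some $f\in\Sym$. If $G$ is non-abelian, then $f$ is a $C^1$ diffeomorphism, and it is of class $C^r$ whenever $G\subset\Diff_+^r(\Sc)$, $1<r\le\infty$.
\end{theorem}

\begin{corollary}\label{fg}
Let $1<r\le\infty$, and let $G\subset\Diff^r_+(\Sc)$ be finitely generated, or more generally not an infinite torsion group. Then $G$ is conjugate into $\Mob$ within $\Diff_+^r(\Sc)$ if and only if each of its elements is.
\end{corollary}

The idea is to test an arbitrary element $c$ against the products $a^nc$, where $a$ is projective. For large $n$, the forward iterates of $a^nc$ see the projective structure of $a$ pulled back by $c$, while the backward iterates see the structure of $a$ itself. We write $a_+$ and $a_-$ for the attracting and repelling fixed points of $a$.

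\begin{lemma}\label{key}
Let $a,c\in\Diff_+^D(\Sc)$, where $a$ is projective and $c(a_+)\ne a_-$. Then $a^nc$ has a hyperbolic fixed point for all large $n$. If $a^nc$ is projective for all large $n$, then
$$
\lim_{n\to\infty}\crs_{a^nc}(Q)=\crs_a(cQ)
$$
for every quadruple $Q$ that does not contain $c^{-1}(a_-)$.
\end{lemma}

\begin{proof}
Put $g_n=a^nc$ and $\lambda=a'(a_+)<1$. Choose a closed arc $J$ with $a_+$ in its interior and $a_-\notin cJ$. As $a$ is projective, $a^icJ$ shrinks to $a_+$, and there is $C\ge1$ such that $(a^ic)'\le C\lambda^i$ on $J$ for all $i\ge0$. For large $n$, therefore, $g_nJ\subset J$ and $g_n'\le\lambda^{n/2}$ on $J$. This proves the first assertion.

Let $\omega$ be a Dini modulus of continuity for both $\log a'$ and $\log c'$. For such $n$, an arc $I\subset J$, and $k,i\ge0$, we have
$$
|g_n^kI|\le\lambda^{kn/2}|I|,\qquad|a^ic\,g_n^kI|\le C\lambda^{(kn+i)/2}|I|.
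$$
By the chain rule, the oscillation of $\log(g_n^k)'$ on $I$ is at most
$$
\varepsilon(|I|)=2\sum_{j\ge0}\omega(C\lambda^{j/2}|I|).
$$
This bound is independent of $n$ and $k$, and tends to $0$ with $|I|$. Comparing chords with arcs, we obtain for every quadruple $Q'$ in a short arc $I\subset J$
\begin{equation}\label{dist}
|\log\crs(g_n^kQ')-\log\crs(Q')|\le2\varepsilon(|I|)+O(|I|^2).
\end{equation}

If $c^{-1}(a_-)\notin Q$, then $Q'=a^ncQ$ lies in an arc $I_n\subset J$ with $|I_n|\to0$. Letting $k\to\infty$ in \eqref{dist} and using \eqref{natural}, we see that $\crs_{g_n}(Q)/\crs(a^ncQ)\to1$. Finally, $\crs(a^ncQ)\to\crs_a(cQ)$ by \eqref{natural}.
\end{proof}

\begin{proposition}\label{core}
Let $G\subset\Diff_+^D(\Sc)$ be a subgroup in which every element with a hyperbolic fixed point is projective. If $a\in G$ is such an element and $f\in\Diff_+^1(\Sc)$ conjugates $a$ into $\Mob$, then $fGf^{-1}\subset\Mob$.
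\end{proposition}

\begin{proof}
We have to show that each $c\in G$ preserves $\crs_a$. Suppose first that $c(a_+)\ne a_-$. Then Lemma \ref{key} applies both to $(a,c)$ and to $(a^{-1},c^{-1})$. For every $Q$ that avoids $a_+$ and $c^{-1}(a_-)$, it gives
$$
\crs_{a^nc}(Q)\to\crs_a(cQ),\qquad\crs_{a^{-n}c^{-1}}(cQ)\to\crs_a(Q).
$$
Since $a^{-n}c^{-1}=c\,(a^nc)^{-1}c^{-1}$, the two sequences coincide by \eqref{natural}. Hence $\crs_a(cQ)=\crs_a(Q)$ for these $Q$, and by continuity for all $Q$.

Suppose next that $c(a_+)=a_-$. Then $b=c^{-1}ac$ is projective and fixes $a_+$. By the first case, $fbf^{-1}\in\Mob$, so $\crs_b=\crs_a$. On the other hand, $\crs_b(Q)=\crs_a(cQ)$ by \eqref{natural}.
\end{proof}

\begin{lemma}\label{exists}
Let $G\subset\Diff_+^1(\Sc)$ be a non-abelian group whose elements are quasisymmetrically conjugate to M\"obius transformations. Then some element of $G$ has a hyperbolic fixed point.
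\end{lemma}

\begin{proof}
Call an element hyperbolic or parabolic if its M\"obius conjugate is so. Suppose that no element is hyperbolic. By H\"older's theorem, $G$ contains a parabolic element $b$, say with fixed point $\xi$. If $G$ fixed $\xi$, it would act freely on $\Sc\setminus\{\xi\}$ and be abelian. So $c(\xi)\ne\xi$ for some $c\in G$. Take a closed arc $J$ around $\xi$ with $\xi\notin cJ$. For large $n$, the element $b^nc$ maps $J$ into its interior, and is therefore hyperbolic. This is a contradiction.

Let $a\in G$ be hyperbolic, with attracting fixed point $\xi$. Quasisymmetric maps are H\"older continuous, so $|a^nx-\xi|=O(\theta^n)$ for $x\ne\xi$ near $\xi$ and some $\theta<1$. Since $|a^{n+1}x-\xi|/|a^nx-\xi|\to a'(\xi)$, we get $a'(\xi)\le\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ltg}]
If $G$ is non-abelian, the result follows from Lemma \ref{exists}, Corollary \ref{rigid} and Proposition \ref{core}. If $G$ is finite, it is cyclic and there is nothing to prove. Otherwise $G$ is abelian and has an element $a$ of infinite order. Let $f\in\Sym$ conjugate $a$ into $\Mob$. For $c\in G$, the map $fc$ does the same, so $fcf^{-1}\in\Mob$ by Lemma \ref{unique}.
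\end{proof}

\begin{proof}[Proof of Corollary \ref{fg}]
A torsion group of homeomorphisms acts freely on $\Sc$, so it is abelian, and it is finite if it is finitely generated. Finite groups are cyclic and need no argument. In the remaining case, the map $f$ of Theorem \ref{ltg} differs from the $C^r$ conjugacy of an element of infinite order by a M\"obius transformation, by Lemma \ref{unique}.
\end{proof}

\section{Conjugation to a M\"obius group and orbits in $T^p$}\label{conj}

We now turn to the conjugation problem in terms of $T^p$.

\begin{theorem}[conjugation]\label{main}
Let $\alpha\in(0,1)$ and $p\ge2$ satisfy $p\alpha>1$. For a non-abelian subgroup $G\subset\Diff_+^{1+\alpha}(\Sc)$, the following are equivalent:
\begin{enumerate}
\item $fGf^{-1}\subset\Mob$ for some $f\in\Diff_+^{1+\alpha}(\Sc)$;
\item $G$ has a bounded orbit in $(T^p,\dWP)$;
\item $k_p$ is bounded on $G$;
\item each cyclic subgroup of $G$ has a bounded orbit in $(T^p,\dWP)$;
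\item $k_p$ is bounded on each cyclic subgroup of $G$.
\end{enumerate}
If $G$ preserves no probability measure on $\Sc$, they are also equivalent to
\begin{enumerate}
\item[(6)] $\liminf_{n\to\infty}n^{-1/p}\,\dWP(o,[g^n])=0$ for each $g\in G$.
\end{enumerate}
The map $f$ in $(1)$ is unique up to post-composition with $\Mob$.
\end{theorem}

The proof uses two theorems that will be established in Section \ref{proofs}. The first assumes no smoothness.

\begin{theorem}[fixed point]\label{fixed}
Let $G$ be any subgroup of $\Sym^p$, $p\ge2$. If $G$ has a bounded orbit in $(T^p,\dWP)$, or if $k_p$ is bounded on $G$, then $G$ has a fixed point in $T^p$.
\end{theorem}

\begin{theorem}[growth gap]\label{gap}
Let $G\subset\Diff_+^D(\Sc)\cap\Sym^p$ be a subgroup containing an element with a hyperbolic fixed point. Then either $G$ is conjugate into $\Mob$ by a $C^1$ diffeomorphism, or there are $g\in G$ and $c>0$ such that
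$$
\dWP(o,[g^n])\ge c\,n^{1/p}\quad\text{and}\quad k_p(g^n)\ge c\,n^{1/p}
$$
for all large $n$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (1). Then $[f]\in T^p$ is a fixed point of $G$, which gives (2). For (3) we argue as in \cite[Section 5]{M1}. Let $F$ be the barycentric extension of $f^{-1}$, and $\nu$ its dilatation. For $g=f^{-1}\gamma f\in G$, the map $F\gamma F^{-1}$ extends $g$. Its dilatation $\mu$ satisfies
$$
\|\mu\|_\infty\le\frac{2\|\nu\|_\infty}{1+\|\nu\|_\infty^2},\qquad
|\mu\circ F|\le\frac{|\nu\circ\gamma|+|\nu|}{1-\|\nu\|_\infty^2}.
$$
By Proposition \ref{known} (b), $\|\mu\|_p$ is bounded independently of $g$, and (3) follows.

The implications $(2)\Rightarrow(4)\Rightarrow(6)$ and $(3)\Rightarrow(5)$ are clear. Under (4) or (5), Theorem \ref{fixed} shows that each element of $G$ is conjugate into $\Mob$ by a map in $\Sym^p\subset\Sym$. Theorem \ref{ltg} then gives (1).

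If $G$ preserves no probability measure and satisfies (6), then Theorems \ref{dkn} and \ref{gap} give a $C^1$ conjugacy, which is $C^{1+\alpha}$ by Corollary \ref{rigid}. Uniqueness follows from Lemmas \ref{unique} and \ref{exists}.
\end{proof}

\begin{remark}
The proof shows that (1) is also equivalent to the existence, for all $g\in G$, of extensions for which $\|\mu\|_p$ is uniformly bounded and $\|\mu\|_\infty$ is uniformly less than $1$. For $p=2$ this is the third condition of \cite[Theorem 5.3]{M1}, with both bounds required of the same $\mu$. Condition (3) needs no bound on $\|\mu\|_\infty$.
\end{remark}

\section{Norm estimates for moduli and the Bers embedding}\label{estimates}

In this section, we bound $k_p$ and $\dWP$ from below. To treat them together, we define for $g\in\Sym^p$
$$
\hk(g)=\inf\Big\{\sum_{i=1}^Nk_p(h_i)\ \Big|\ g=h_N\cdots h_1,\ h_i\in\Sym^p\Big\}.
$$
For a Beltrami coefficient $\mu$ we write $s_\mu=|\mu|/\sqrt{1-|\mu|^2}$, so that $k_p(g)=\inf\|s_\mu\|_p$.

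\begin{lemma}\label{compare}
We have $\hk(g)\le k_p(g)$ and $\hk(g)\le150\,\dWP(o,[g])$.
\end{lemma}

\begin{proof}
The first inequality is trivial. If $\dWP(o,[h])<\delta$ as in Proposition \ref{known} (d), the Ahlfors--Weill section (see \cite[Theorem 6.2]{M1}) gives an extension of $h$ with $\|\mu\|_\infty\le1/2$ and $\|\mu\|_p=2\|\beta([h])\|_p$. Hence $k_p(h)\le150\,\dWP(o,[h])$. Now subdivide a path from $o$ to $[g]$ into pieces of length less than $\delta$, by points $[g_0],\dots,[g_N]$ with $g_0=\id$ and $g_N=g$. Apply this estimate to $h_i=g_ig_{i-1}^{-1}$, for which $\dWP(o,[h_i])=\dWP([g_{i-1}],[g_i])$, and take the infimum over paths.
\end{proof}

\begin{definition}
A finite family of quadruples $\{Q_j\}$ is \emph{separated} if there are pairwise disjoint arcs $A_j$ such that $A_j$ contains at least two points of $Q_j$. For $R>0$, we put $m_R(Q)=\max\{-R,\min\{R,m(Q)\}\}$.
\end{definition}

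\begin{lemma}\label{moduli}
Let $g\in\Sym^p$.
\begin{enumerate}
\item Every quadruple $Q$ satisfies $|m(gQ)-m(Q)|\le4\hk(g)$.
\item For each $R>0$ there is $C_R$, independent of $g$, such that every separated family satisfies
$$
\Big(\sum_j|m_R(gQ_j)-m_R(Q_j)|^p\Big)^{1/p}\le C_R\,\hk(g).
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Homeomorphisms carry separated families to separated families. By the triangle inequality, it is thus enough to prove both estimates with $k_p$ in place of $\hk$.

Let $H$ be an extension of $g$ with dilatation $\mu$. Then $\sqrt{K_H}=s_\mu+\sqrt{1+s_\mu^2}\le1+2s_\mu$. Since $|q_Q|\,dxdy$ is a probability measure and $p\ge2$, inequality \eqref{grotzsch} gives
$$
e^{|m(gQ)-m(Q)|/2}\le1+2\Big(\int_\D s_\mu^p|q_Q|\Big)^{1/p}.
$$
Taking logarithms, we obtain
\begin{equation}\label{onequad}
|m(gQ)-m(Q)|^p\le4^p\int_\D s_\mu^p\,|q_Q|.
\end{equation}
The mean value inequality gives $|q_Q(0)|\le1/\pi$. Hence $|q_Q|\le\rho^2/(4\pi)$ by M\"obius invariance, and (1) follows.

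For (2), assume first that $|m(Q_j)|\le R$ for all $j$. For $\{i,i',l,l'\}=\{1,2,3,4\}$, the ratio $|c_Q|/(|x_i-x_{i'}||x_l-x_{l'}|)$ is the reciprocal of
$$
\int_\D\frac{|x_i-x_{i'}|\,|x_l-x_{l'}|}{\prod_\nu|z-x_\nu|}\,dxdy.
$$
This integral is M\"obius invariant, so it is a positive continuous function of $m(Q)$. The ratio is therefore bounded by a constant $B_R$ when $|m(Q)|\le R$. Choosing $x_i,x_{i'}\in A_j$, we get $|q_{Q_j}(0)|=|c_{Q_j}|\le2B_R|A_j|$, and so $\sum_j|q_{Q_j}(0)|\le4\pi B_R$. Our assumptions on the family are M\"obius invariant, hence
$$
\sum_j|q_{Q_j}|\le\pi B_R\,\rho^2\quad\text{on }\D.
$$
Summing \eqref{onequad} proves (2) in this case, even with $m$ in place of $m_R$.

In general, keep two points of $Q_j$ in $A_j$ fixed and move a third point between its neighbours. Along this motion $m$ is strictly monotone and takes all real values. So we obtain a separated family $\{Q_j'\}$ with $m(Q_j')=m_R(Q_j)$. If $m(Q_j)>R$, monotonicity gives $m(gQ_j')<m(gQ_j)$, and thus $m_R(gQ_j')\le m_R(gQ_j)\le R=m(Q_j')$. The case $m(Q_j)<-R$ is symmetric. In all cases
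$$
|m_R(gQ_j)-m_R(Q_j)|\le|m(gQ_j')-m(Q_j')|,
$$
and the first case applies to $\{Q_j'\}$.
\end{proof}

The next lemma follows the computation in \cite[Lemma 6.4]{M1}. By measuring the dilatation on the image side, we obtain a constant that does not depend on the base point.

\begin{lemma}\label{bers}
For $g\in\Sym^p$ and $h\in\QS$, we have $\|\beta([gh])-\beta([h])\|_p\le6\hk(g)$.
\end{lemma}

\begin{proof}
By telescoping, it suffices to prove this for $k_p$. Let $\widetilde g$ and $\widetilde h$ be extensions, and let $\mu$, $\nu$, $\nu'$ be the dilatations of $\widetilde g$, $\widetilde h$, $\widetilde g\widetilde h$. Put $\Omega=f_\nu(\D)$, $\Omega^*=f_\nu(\D^*)$ and $F=f_{\nu'}\circ f_\nu^{-1}$. The map $P=\widetilde h\circ f_\nu^{-1}:\Omega\to\D$ is conformal, and $|\mu_F|=|\mu|\circ P$ on $\Omega$. Write $s=s_\mu\circ P$. An inequality of Yanagishita \cite[Proposition 3.2]{Y}, based on \cite{AZ} (see also \cite[Proposition 3.2]{M1}), states that
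$$
|S_F(\zeta)|^2\le\frac9\pi\,\rho_{\Omega^*}^2(\zeta)\int_\Omega\frac{s(w)^2}{|w-\zeta|^4}\,dA(w)\qquad(\zeta\in\Omega^*),
$$
where $dA$ is Euclidean area. Moreover,
$$
\int_\Omega\frac{dA(w)}{|w-\zeta|^4}\le4\pi\rho_{\Omega^*}^2(\zeta),\qquad
\int_{\Omega^*}\frac{dA(\zeta)}{|w-\zeta|^4}\le4\pi\rho_\Omega^2(w).
$$
Indeed, these two inequalities are M\"obius invariant, and they follow from the Koebe one-quarter theorem when $\infty\in\partial\Omega$. The H\"older inequality now gives
$$
|S_F(\zeta)|^p\rho_{\Omega^*}^{2-2p}(\zeta)\le\frac{6^p}{4\pi}\int_\Omega\frac{s(w)^p}{|w-\zeta|^4}\,dA(w).
$$
Integrate over $\Omega^*$. The left side becomes $\|\beta([gh])-\beta([h])\|_p^p$, and the right side is at most $6^p\int_\Omega s^p\rho_\Omega^2=6^p\|s_\mu\|_p^p$.
\end{proof}

\section{Proofs of Theorems \ref{fixed} and \ref{gap}}\label{proofs}

The proof of Theorem \ref{fixed} starts, like that of \cite[Theorem 5.5]{M1}, from a circumcenter in an affine space. Smallness was used there to keep the circumcenter inside $\beta(T)$. We show instead that it is a pointwise limit of the orbit.

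\begin{proof}[Proof of Theorem \ref{fixed}]
By Lemma \ref{compare}, $\hk$ is bounded on $G$. By Lemma \ref{moduli} (1) and the Beurling--Ahlfors theorem, the elements of $G$ have $K$-quasiconformal extensions for one $K$. Write $G=h\Gamma h^{-1}$ as in Theorem \ref{markovic}, and put $\varphi=\beta([h])$.

For $g=h\gamma h^{-1}$ we have $\gamma^*\varphi=\beta([gh])$. Hence Lemma \ref{bers} shows that $\Gamma$ acts isometrically on the affine space $\varphi+A^p$ with a bounded orbit. Since $A^p$ is uniformly convex, this orbit has a unique circumcenter $\psi\in\varphi+A^p$, and $\psi$ is $\Gamma$-invariant.

Suppose first that $\Gamma$ contains a sequence $\gamma_n$ leaving every compact subset of $\Mob$. By Proposition \ref{known} (a),
$$
\gamma_n^*\varphi-\psi=\gamma_n^*(\varphi-\psi)\to0
$$
pointwise. Put $g_n=h\gamma_nh^{-1}$, and choose $M_n\in\Mob$ so that $M_ng_n$ fixes three given points. Along a subsequence, $M_ng_n$ converges uniformly to some $f\in\QS$, and then $M_nh\gamma_n\to fh$.

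Uniform convergence with bounded quasisymmetry constants implies pointwise convergence of the Bers images. Indeed, the dilatations of the barycentric extensions converge pointwise and stay uniformly below $1$ \cite{DE}, so the normalized maps $f_\mu$ converge. Consequently
$$
\beta([fh])=\lim\gamma_n^*\varphi=\psi,\qquad\beta([f])=\lim\beta([g_n]).
$$
The first equality shows that $\Gamma$ fixes $[fh]$, that is, $G$ fixes $[f]$. The norms $\|\beta([g_n])\|_p$ are bounded by Lemma \ref{bers}, so the second equality and Fatou's lemma give $\beta([f])\in A^p$. Thus $[f]\in T^p$ by Proposition \ref{known} (a).

Otherwise $\Gamma$ is relatively compact, and we may choose $h$ so that $\Gamma$ consists of rotations. If $\Gamma$ is infinite, then $\psi$ is invariant under all rotations, so it is a multiple of $z^{-2}$. As $\psi=O(z^{-4})$ at infinity, $\psi=0$. Hence $\varphi\in A^p$, and $[h^{-1}]\in T^p$ is a fixed point.

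If $G$ is finite, of order $N$, let $f$ be the average of lifts of its elements to $\R$. Then $f$ is quasisymmetric and absolutely continuous, with $f'=N^{-1}\sum_{g\in G}g'$. The measure $f'dx$ is $G$-invariant, so $fGf^{-1}$ consists of rotations. Finally,
$$
|\log f'(x)-\log f'(y)|\le\max_{g\in G}|\log g'(x)-\log g'(y)|,
$$
and so $f\in\Sym^p$ by Proposition \ref{known} (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Suppose that the second alternative fails. By Lemma \ref{compare},
\begin{equation}\label{slow}
\liminf_{n\to\infty}\hk(g^n)^p/n=0\qquad\text{for all }g\in G.
\end{equation}
By Proposition \ref{core}, it suffices to show that every $g\in G$ with a hyperbolic fixed point $\xi$ is projective. We may assume that $g'(\xi)<1$, and we check the hypothesis of Proposition \ref{criterion}.

Let $Q\subset W\setminus\{\xi\}$. Two points of $Q$ lie in the same component of $W\setminus\{\xi\}$, and they span a compact arc $A$ in it. Choose $N$ so that the arcs $g^{iN}A$, $i\in\mathbb Z$, are pairwise disjoint. Then $\{g^jQ\}_{j=1}^n$ is a union of at most $N$ separated families. With $R=|m(LQ)|+2$, Lemma \ref{moduli} (2) applied to $g^{-n}$ gives
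\begin{equation}\label{sum}
\sum_{j=1}^n|m_R(g^{j-n}Q)-m_R(g^jQ)|^p\le NC_R^p\,\hk(g^{-n})^p.
\end{equation}

Suppose that no subsequence of $m(g^{-k}Q)$ converges to $m(LQ)$. Then there is $\varepsilon\in(0,1)$ such that $|m_R(g^{-k}Q)-m(LQ)|\ge2\varepsilon$ for all large $k$. By Lemma \ref{linear}, $|m_R(g^jQ)-m(LQ)|\le\varepsilon$ for all large $j$. So the left side of \eqref{sum} is at least $(n-n_0)\varepsilon^p$, with $n_0$ independent of $n$. This contradicts \eqref{slow} for $g^{-1}$.
\end{proof}

\section{Sharpness of the theorems}\label{examples}

In this section, we show that the growth rate and the regularity in our theorems cannot be improved. We write $|g|$ for word length.

\begin{theorem}\label{sharp}
There are groups $G$, topologically conjugate to a Fuchsian Schottky group of rank two and not conjugate into $\Mob$ by any symmetric homeomorphism, of each of the following kinds.
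\begin{enumerate}
\item $G\subset\Diff_+^\infty(\Sc)$, and $\dWP(o,[g])+k_p(g)\le C_p|g|^{1/p}$ for all $g\in G$ and $p\ge2$.
\item $G\subset\Diff_+^{1+\omega}(\Sc)$, where $\omega$ is any prescribed modulus that is not Dini, and each element is conjugate into $\Mob$ within $\Diff_+^1(\Sc)$.
\item $G\subset\Diff^1_+(\Sc)\cap\Sym^2$, and each element is conjugate into $\Mob$ within $\Diff^1_+(\Sc)\cap\Sym^2$.
\end{enumerate}
\end{theorem}

By (1), the exponent $1/p$ is optimal in Theorems \ref{main} and \ref{gap}. By (2), Theorem \ref{ltg} holds for subgroups of $\Diff_+^{1+\omega}(\Sc)$ if and only if $\omega$ is Dini. By (3) and Theorem \ref{fixed}, the implication $(4)\Rightarrow(2)$ of Theorem \ref{main} fails for general subgroups of $\Sym^p$.

All three examples come from one construction. Let $\Gamma=\langle\gamma_1,\gamma_2\rangle\subset\Mob$ be a Schottky group pairing four disjoint closed disks that are orthogonal to $\Sc$ and miss $0$ and $\infty$. Outside these disks choose a small closed disk $\Delta$ orthogonal to $\Sc$, and a closed arc $I\subset\Sc$ in its interior. The disks $x\Delta$, $x\in\Gamma$, are disjoint and miss $\infty$. By the Koebe distortion theorem, the first and second derivatives of $\log|x'|$ are bounded on $I$ uniformly in $x$. Fix $\theta\in(0,1)$ such that $|xI|\ge\theta^{|x|}|I|$ for all $x$.

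Let $h_t$ be the flow of a nonzero smooth vector field $X$ supported in the interior of $I$. For $u:\Gamma\to\R$, define a homeomorphism $F_u$ to be $x\,h_{u(x)}\,x^{-1}$ on each $xI$ and the identity elsewhere. With $(\gamma^*u)(x)=u(\gamma x)$, we have
$$
F_{u+v}=F_uF_v,\qquad\gamma^{-1}F_u\gamma=F_{\gamma^*u}.
$$
If $v$ has finite support, then $F_v$ is smooth. We write $c_0$ for the functions on $\Gamma$ that tend to $0$ at infinity.

\begin{lemma}\label{Fv}
\begin{enumerate}
\item[(a)] If $v\in\ell^p(\Gamma)$, then $F_v$ has an extension with $\|\mu\|_\infty\le k<1$ and $\|\mu\|_p\le C\|v\|_p$. Here $k$ and $C$ depend only on $p$ and an upper bound for $\|v\|_\infty$.
\item[(b)] If $v\in c_0$, then $F_v\in\Diff_+^1(\Sc)$. If $|v(x)|\le\omega(\theta^{|x|})$ for all $x$, then $F_v\in\Diff_+^{1+\omega}(\Sc)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend $X$ to a smooth field supported in the interior of $\Delta$ with $\bar\partial X=0$ on $\Sc$. In a half-plane coordinate $y_1+iy_2$, a cut-off of $X(y_1)+iy_2X'(y_1)$ will do. The dilatation of its flow $H_t$ is smooth in $(t,z)$, and vanishes for $t=0$ and for $|z|=1$. For bounded $t$, it is thus $O(|t|(1-|z|))$ and bounded away from $1$ in modulus. Extend $F_v$ by $xH_{v(x)}x^{-1}$ on each $x\Delta\cap\D$ and by the identity elsewhere. The estimates follow from the M\"obius invariance of the hyperbolic area.

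(b) For $y\in I$ and $t=v(x)$,
$$
\log F_v'(x(y))=\log|x'(h_ty)|-\log|x'(y)|+\log h_t'(y).
$$
So on $xI$ the function $\log F_v'$ is $O(|v(x)|)$, has Lipschitz constant $O(|v(x)|/|xI|)$, and vanishes at the end points. If $v\in c_0$, then $F_v$ is the $C^1$ limit of the maps given by finitely supported truncations of $v$, with derivatives bounded below. Under the last assumption, $|v(x)|=O(\omega(|xI|))$. Since $\omega(t)/t$ is non-increasing, $\log F_v'$ has modulus $O(\omega)$ uniformly on the arcs $xI$, and hence on $\Sc$.
\end{proof}

Let $\mathcal T$ be the Cayley tree of $\Gamma$, with edges $\{x,\gamma_ix\}$. Given a nonzero function $\chi:\Gamma\to\R$, there is a function $u$, unique up to a constant, with $\gamma_1^*u-u=\chi$ and $\gamma_2^*u=u$. We put
$$
g_\gamma=F_u\gamma F_u^{-1}=\gamma F_{\gamma^*u-u},\qquad
G_\chi=\{g_\gamma\mid\gamma\in\Gamma\}=\langle\gamma_1F_\chi,\ \gamma_2\rangle.
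$$
A symmetric homeomorphism conjugating $\gamma_2$ into $\Mob$ is itself M\"obius by Lemma \ref{unique}, whereas $\gamma_1F_\chi$ is not M\"obius. So no symmetric homeomorphism conjugates $G_\chi$ into $\Mob$. On the other hand,
\begin{equation}\label{elementwise}
g_\gamma=F_v\gamma F_v^{-1}\quad\text{whenever }u-v\text{ is $\gamma$-invariant},
\end{equation}
because $F_{u-v}$ then commutes with $\gamma$. It remains to choose $\chi$.

\begin{proof}[Proof of Theorem \ref{sharp}]
(1) Let $\chi$ be the indicator function of the identity element. Then $G_\chi$ is smooth, and $u$ may be taken to be the indicator function of a half-tree. Hence $\|\gamma^*u-u\|_\infty\le1$ and $\|\gamma^*u-u\|_1\le|\gamma|$, so that $\|\gamma^*u-u\|_p\le|\gamma|^{1/p}$. Apply Lemma \ref{Fv} (a) and Proposition \ref{known} (e).

(2) Put $w(n)=\omega(\theta^n)$. This sequence is non-increasing and $\sum w(n)=\infty$. We regard $\chi$ as the $1$-form $du$ on $\mathcal T$, which vanishes on the $\gamma_2$-edges. Call a bi-infinite geodesic in $\mathcal T$ a \emph{line} if its sequence of labels is periodic and it contains a $\gamma_1$-edge. Enumerate the lines as $\Lambda_1,\Lambda_2,\dots$, with minimal periods $P_i$. By the Fine--Wilf theorem \cite{FW}, distinct lines $\Lambda_i$ and $\Lambda_j$ share fewer than $P_i+P_j$ edges.

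Let $\chi_0$ equal $w(0)$ at the identity and $0$ elsewhere. For $i\ge1$, choose inductively a form $\chi_i$ such that:
\begin{itemize}
\item it is supported on finitely many $\gamma_1$-edges of $\Lambda_i$, none of which lies on an earlier line or in the support of $\chi_0$;
\item it has constant sign along $\Lambda_i$, and $\chi_0+\dots+\chi_i$ has integral $0$ over $\Lambda_i$;
\item $|\chi_i(x)|\le\min\{w(|x|),2^{-i}/P_i\}$ for all $x$.
\end{itemize}
This is possible because only finitely many edges are forbidden, the $\gamma_1$-edges occur periodically on $\Lambda_i$, and $\sum w(n)=\infty$. Put $\chi=\sum_i\chi_i$. The supports are disjoint, so $\chi\ne0$ and $G_\chi\subset\Diff_+^{1+\omega}(\Sc)$ by Lemma \ref{Fv} (b).

On $\Lambda_i$ we have $\chi=\chi_0+\dots+\chi_i$. Hence $u$ equals one constant $b_i$ on $\Lambda_i$ outside a finite set. Its variation on $\Lambda_i$ satisfies
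$$
V_i\le2\sum_{j<i}\ \sum_{e\subset\Lambda_i}|\chi_j(e)|.
$$
For $j\ge1$, the inner sum is at most $(P_i+P_j)2^{-j}/P_j\le(P_i+1)2^{-j}$. For fixed $j$ and $P$, it vanishes for all but finitely many $i$ with $P_i\le P$. Therefore $V_i\to0$ as $i\to\infty$ with $P_i\le P$.

Let $\gamma$ be cyclically reduced and not a power of $\gamma_2$. For each $x$, the geodesic through the points $\gamma^nx$ is a line $\Lambda_i$ with $P_i\le|\gamma|$, and we put $v(x)=u(x)-b_i$. Then $u-v$ is $\gamma$-invariant. Also $|v(x)|\le V_i$, and each line contributes only finitely many nonzero values. So $v\in c_0$. By \eqref{elementwise} and Lemma \ref{Fv} (b), $g_\gamma$ is $C^1$-conjugate to $\gamma$. Every element of $G_\chi$ is conjugate in $G_\chi$ to such a $g_\gamma$ or to a power of $\gamma_2$.

(3) We use the argument of Murray and von Neumann \cite{MvN} for common domains of operators. The unitary operators $\gamma^*$ on $\ell^2(\Gamma)$ generate a von Neumann algebra with its canonical trace $\operatorname{tr}$. We have $\gamma^*u-u=D_\gamma\chi$, where $D_\gamma$ is a finite signed sum of these operators that does not depend on $\chi$.

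For $\gamma\ne1$, the spectral measure of $\gamma^*$ with respect to $\operatorname{tr}$ is Lebesgue measure on the circle. So we can choose spectral projections $E_\gamma$ of $\gamma^*$, for small open arcs around $1$, with $\sum_{\gamma\ne1}\operatorname{tr}E_\gamma<1$. The projection onto $(\ker E_\gamma D_\gamma)^\perp$ has trace at most $\operatorname{tr}E_\gamma$. The join of these projections therefore has trace less than $1$, and some nonzero $\chi\in\ell^2(\Gamma)$ lies in all the kernels.

Since $\gamma^*-1$ is invertible on the range of $1-E_\gamma$, we have $D_\gamma\chi=\gamma^*v_\gamma-v_\gamma$ with $v_\gamma\in\ell^2(\Gamma)$. Passing to real or imaginary parts, we may assume that $\chi$ and all $v_\gamma$ are real. Then $u-v_\gamma$ is $\gamma$-invariant, and the conclusion follows from \eqref{elementwise} and Lemma \ref{Fv}.
\end{proof}

We close with three examples showing that the remaining hypotheses are needed.

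\begin{remark}
(i) \emph{Theorem \ref{main} fails for abelian groups.} Take $1/p<\alpha'<\alpha$ and $\gamma(y)=y/(1+y)$ on $\widehat\R$. Let $f$ be a diffeomorphism fixing $0$, smooth elsewhere, with $\log f'(y)=|y|^{\alpha'}$ near $0$. For $g=f\gamma f^{-1}$, the function
$$
\log g'(f(y))=\log\gamma'(y)+|y|^{\alpha'}\big((1+y)^{-\alpha'}-1\big)
$$
is Lipschitz near $0$, so $g\in\Diff_+^{1+\alpha}(\Sc)$. It fixes $[f^{-1}]\in T^p$. By Lemma \ref{unique}, no conjugacy of $g$ into $\Mob$ is $C^{1+\alpha}$.

(ii) \emph{Theorem \ref{ltg} fails for infinite torsion groups.} Start with $g_0=\id$ and a closed arc $J$. Suppose that $g_k$ is smooth of order $2^k$ and the images of $J$ under $\langle g_k\rangle$ are disjoint. Choose a smooth involution of the circle $\Sc/\langle g_k\rangle$ that moves the image of $J$ off itself, and lift it to $g_{k+1}$ with $g_{k+1}^2=g_k$. Each element of $\bigcup_k\langle g_k\rangle$ is smoothly conjugate to a rotation by averaging. The group is abelian and torsion, so a M\"obius conjugate of it would be conjugate to a group of rotations. This is impossible because $J$ has infinitely many disjoint images.

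(iii) \emph{In Theorem \ref{gap}, the hyperbolic fixed point cannot be replaced by non-commutativity.} Identify an open half-circle with $\R$ by a coordinate equal to $\pm\exp\exp(1/d)$ near its ends, where $d$ is the distance to the end. Then $a(y)=2y$ and $b(y)=y+1$ extend by the identity to $C^\infty$ diffeomorphisms of $\Sc$. The relation $aba^{-1}=b^2$ gives $\dWP(o,[b^n])=O(\log n)$. The group generated by $b$ and the rotation by $\pi$ is non-abelian, and has an abelian subgroup of index two generated by $b$ and a conjugate of $b$. So all its cyclic orbits grow at most logarithmically. It is not conjugate into $\Mob$, since $b$ fixes an arc pointwise.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ah} L. V. Ahlfors, \emph{Lectures on Quasiconformal Mappings}, 2nd ed., Amer. Math. Soc., 2006.

\bibitem{AZ} K. Astala and M. Zinsmeister, Teichm\"uller spaces and BMOA, Math. Ann. 289 (1991), 613--625.

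\bibitem{BCT} C. Bonatti, J. Carnevale and M. Triestino, Non-locally discrete actions on the circle with at most $N$ fixed points, arXiv:2306.11517.

\bibitem{Cui} G. Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 267--279.

\bibitem{DKN} B. Deroin, V. Kleptsyn and A. Navas, Sur la dynamique unidimensionnelle en r\'egularit\'e interm\'ediaire, Acta Math. 199 (2007), 199--262. Numbering as in arXiv:math/0506063.

\bibitem{DE} A. Douady and C. J. Earle, Conformally natural extension of homeomorphisms of the circle, Acta Math. 157 (1986), 23--48.

\bibitem{EN1} H. Eynard-Bontemps and A. Navas, Mather invariant, distortion, and conjugates for diffeomorphisms of the interval, arXiv:1912.09305.

\bibitem{EN2} H. Eynard-Bontemps and A. Navas, How (not) to prove (un)distortion for diffeomorphisms of one-manifolds, arXiv:2607.04001.

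\bibitem{FW} N. J. Fine and H. S. Wilf, Uniqueness theorems for periodic functions, Proc. Amer. Math. Soc. 16 (1965), 109--114.

\bibitem{Gh1} \'E. Ghys, Rigidit\'e diff\'erentiable des groupes fuchsiens, Publ. Math. IH\'ES 78 (1993), 163--185.

\bibitem{Gh2} \'E. Ghys, Groups acting on the circle, Enseign. Math. 47 (2001), 329--407.

\bibitem{Guo} H. Guo, Integrable Teichm\"uller spaces, Sci. China Ser. A 43 (2000), 47--58.

\bibitem{K} N. Kova\v cevi\'c, Examples of M\"obius-like groups which are not M\"obius groups, Trans. Amer. Math. Soc. 351 (1999), 4823--4835.

\bibitem{Mar} V. Markovic, Quasisymmetric groups, J. Amer. Math. Soc. 19 (2006), 673--715.

\bibitem{M1} K. Matsuzaki, Rigidity of groups of circle diffeomorphisms and Teichm\"uller spaces, arXiv:1607.06316.

\bibitem{M2} K. Matsuzaki, Injectivity of the quotient Bers embedding of Teichm\"uller spaces, arXiv:1709.00336.

\bibitem{MvN} F. J. Murray and J. von Neumann, On rings of operators, Ann. of Math. 37 (1936), 116--229.

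\bibitem{N} A. Navas, On uniformly quasisymmetric groups of circle diffeomorphisms, Ann. Acad. Sci. Fenn. Math. 31 (2006), 437--462.

\bibitem{Sh} Y. Shen, Weil--Petersson Teichm\"uller space, Amer. J. Math. 140 (2018), 1041--1074.

\bibitem{St} S. Sternberg, Local $C^n$ transformations of the real line, Duke Math. J. 24 (1957), 97--102.

\bibitem{TT} L. A. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, Mem. Amer. Math. Soc. 183 (2006), no. 861.

\bibitem{Ta} S. Tang, Some characterizations of the integrable Teichm\"uller space, Sci. China Math. 56 (2013), 541--551.

\bibitem{TS} S. Tang and Y. Shen, Integrable Teichm\"uller space, J. Math. Anal. Appl. 465 (2018), 658--672.

\bibitem{Y} M. Yanagishita, Introduction of a complex structure on the $p$-integrable Teichm\"uller space, Ann. Acad. Sci. Fenn. Math. 39 (2014), 947--971.

\end{thebibliography}

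\end{document}
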